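\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HHH}{\mathcal H}
\newcommand{\BBB}{\mathcal B}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Pc}{P^{\circ\bullet}}
\newcommand{\wo}[1]{\mathsf{#1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\glued}{\mathbin{\tilde\times}}
\newcommand{\red}{\rightsquigarrow}

\begin{document}
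\title[Globally colorized categories: a short proof]{A short proof of the classification of globally colorized categories of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromada classified the globally colorized categories of two-colored partitions and identified their quantum groups with the tensor complexifications of orthogonal easy quantum groups. We give short proofs of both theorems. A single recoloring argument shows that such a category consists of all colorings of the elements of a non-colored category whose color sum is a multiple of a fixed number. The classification is read off from this description. The statement on quantum groups and its converse then follow together, on the level of C*-algebras, from Schur's lemma.
\end{abstract}

\maketitle
\section*{Introduction}

This article gives a new proof of a classification theorem of Gromada \cite{Gro18} for two-colored set partitions. We write such a partition as a word. Equal letters mark points in the same block, lower case marks white points and upper case marks black points. For instance,
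$$\gamma:=\wo{aaBB}$$
is a white pair followed by a black pair. A \emph{category} is a set of partitions that is stable under the operations of Section \ref{ssec.op}. It is \emph{globally colorized} if it contains $\gamma$.

The interest in these categories comes from the compact matrix quantum groups of Woronowicz \cite{Wor87}. Banica and Speicher \cite{BS09} attached \emph{orthogonal easy quantum groups} to categories of non-colored partitions, and Raum and Weber \cite{RW16} finished their classification. Tarrago and Weber \cite{TW17,TW18} added the two colors to obtain \emph{unitary easy quantum groups}. They introduced global colorization and the \emph{degree of reflection} $k(\CC)$, and they settled the non-crossing case and the group case. The general globally colorized case is due to Gromada.

\begin{mainthm}[Theorem \ref{T.class}]\label{ThA}
A globally colorized category $\CC$ can be recovered from $k(\CC)$ and a category of non-colored partitions without the singleton. The globally colorized categories are exactly those in Table \ref{tab}. The only repetitions in the table are the rows marked $(*)$, which are special cases of the last row.
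\end{mainthm}

He also described the associated quantum groups by means of the \emph{tensor complexification} $H\glued\hat\Z_k$ of \cite{TW17}. Throughout, $\Z_0$ means $\Z$.

\begin{mainthm}[Theorem \ref{T.qg}, Corollary \ref{C.qg}]\label{ThB}
The quantum group of a globally colorized category $\CC$ is $H\glued\hat\Z_k$, where $k=k(\CC)$ and $H\subseteq O_n^+$ is the quantum group of $\langle\CC,\wo{aa}\rangle$. Conversely, for every orthogonal easy quantum group $H$ and every $k\in\N_0$, some globally colorized category has $H\glued\hat\Z_k$ as its quantum group.
\end{mainthm}

We derive both theorems from one formula. Let $\Psi(p)$ be the partition $p$ with its colors erased, and let $c(p)$ be the number of its white points minus the number of its black points. Proposition \ref{P.main} says that every globally colorized category satisfies
$$\CC=\{p\mid \Psi(p)\in\langle\Psi(\CC)\rangle,\ c(p)\in k(\CC)\Z\}.$$
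The idea is to carry out all contractions without colors first, and only afterwards to choose colors that make them legal.

In \cite[Section 3]{Gro18}, degree zero is classified first. The other degrees are reached by adding one of two kinds of generators, and the coincidences among the resulting categories are then determined and removed. The formula above replaces these three stages, and its proof has no case distinction. For Theorem \ref{ThB}, the proof in \cite[Section 5]{Gro18} builds two different left inverses, one of them with values in $2\times2$ matrices. The converse takes two more propositions and the list of categories containing the singleton. Here one argument gives both directions, and no list is needed. We use the classification of non-colored categories, as \cite{Gro18} does, but only to enumerate the rows of Table \ref{tab}. Apart from that and from basic facts on C*-algebras, everything we use is proved below.

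Several ingredients are borrowed. Lemma \ref{L.perm} and the properties of $c$ come from \cite{TW18}. Tensoring, permuting colors and contracting is how \cite{Gro18} produces particular generators. The element $w$ of Section \ref{sec.qg} and the form of the partition that makes it central also occur in \cite{Gro18}, which follows the method of \cite{TW17}. A divisibility condition on $c$ is one of the six conditions by which Mang and Weber \cite{MW19} define their non-hyperoctahedral categories. The closest later work is \cite{Gro20}. Its Theorem A computes the intertwiners of any tensor complexification. This is a linear counterpart of our Definition \ref{D.Dk}, and together with Tannaka--Krein duality it yields Theorem \ref{T.qg} on the level of Hopf $*$-algebras. Its Theorem B shows that globally colorized quantum groups, easy or not, are tensor complexifications, but only in degree zero.

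Sections \ref{sec.cat} and \ref{sec.glob} fix the combinatorial setting, and Section \ref{sec.class} proves Theorem \ref{ThA}. Section \ref{sec.easy} recalls easy quantum groups, and Section \ref{sec.qg} proves Theorem \ref{ThB}.

\section{Partitions and their categories}\label{sec.cat}

We use partitions on a single row, following \cite[Section 1]{Gro18}.

\subsection{Partitions}
A \emph{non-colored partition} $p$ of \emph{length} $|p|=l\in\N_0$ divides the points $1,\dots,l$ into non-empty disjoint \emph{blocks}. In a \emph{two-colored partition}, each point is moreover white or black. The sets of all such partitions are $P$ and $\Pc$. Non-colored partitions are written in lower case. Thus $\wo a$ is the \emph{singleton}, $\wo{aa}$ is the \emph{pair}, and $\wo{ab}$ consists of two singletons. In a colored context the same words denote the white versions.

The map $\Psi\colon\Pc\to P$ and the \emph{color sum} $c\colon\Pc\to\Z$ were defined in the introduction. Note that
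\begin{equation}\label{eq.parity}
c(p)\equiv|p|\pmod 2.
\end{equation}
We call $p$ \emph{balanced} if $c(p)=0$. A non-colored partition has a balanced coloring if and only if its length is even.

\subsection{Operations}\label{ssec.op}
There are four operations on $\Pc$.
\begin{itemize}
\item The \emph{tensor product} $p\otimes q$ places $q$ to the right of $p$.
\item A \emph{contraction} takes two adjacent points of opposite colors, merges their blocks and deletes the two points.
\item The \emph{reflection} $\tilde p$ reverses the order of the points and inverts their colors.
\item The \emph{rotation} $Rp$ moves the last point to the front.
\end{itemize}
In \cite{Gro18} the last point may also be contracted with the first. This is a rotation followed by a contraction in our sense, so we omit it. The operations on $P$ are the same, except that any two adjacent points may be contracted.

The map $\Psi$ respects all four operations. The color sum is additive under tensor products, changes sign under reflection, and is preserved by contractions and rotations.

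\subsection{Categories}
A \emph{category} is a subset $\CC\subseteq\Pc$ that contains $\wo{aA}$ and $\wo{Aa}$ and is stable under the operations. A \emph{non-colored category} is a subset $\DD\subseteq P$ that contains $\wo{aa}$ and is stable under the operations. In both settings, $\langle S\rangle$ is the category generated by $S$. We write $\CC_0$ for the set of balanced elements of $\CC$.

By the rules for the color sum, $c(\CC)$ is a subgroup of $\Z$. The \emph{degree of reflection} $k(\CC)\in\N_0$ is defined by
$$c(\CC)=k(\CC)\Z.$$

Repeated contraction turns a non-colored partition into the singleton or the empty partition, according to the parity of its length. Hence $\DD$ has an element of odd length if and only if $\wo a\in\DD$. The elements of even length form a non-colored category $\DD_\ev$, and
\begin{equation}\label{eq.even}
\DD=\DD_\ev\quad\text{if }\wo a\notin\DD,\qquad
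\DD=\langle\DD_\ev,\wo a\rangle\quad\text{if }\wo a\in\DD.
\end{equation}
Indeed, if $p\in\DD$ has odd length, then $p\otimes\wo a\in\DD_\ev$, and $p$ is a contraction of $(p\otimes\wo a)\otimes\wo a$.

\section{Non-colored and globally colorized categories}\label{sec.glob}

\subsection{The list of non-colored categories}
Put
$$h_s:=\wo{abab}\cdots\wo{ab}\quad(2s\text{ letters}),\qquad
\pi_s:=\wo a_1\cdots\wo a_s\,\wo a_s\cdots\wo a_1\,\wo a_1\cdots\wo a_s\,\wo a_s\cdots\wo a_1.$$
Regard the letters $\wo a_1,\wo a_2,\dots$ also as the generators of the free product $\Z_2^{*\infty}$. Let $A$ range over the normal subgroups of $\Z_2^{*\infty}$ that do not contain $\wo a_1\wo a_2$ and are invariant under $\wo a_i\mapsto\wo a_{\varphi(i)}$ for all maps $\varphi\colon\N\to\N$. Let $P_A$ be the set of partitions whose words represent elements of $A$.

\begin{thm}[\cite{BS09,BCS10,Web13,RW15,RW16}]\label{T.RW}
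\leavevmode
\begin{enumerate}
\item Exactly four non-colored categories contain the singleton:
$$\langle\wo a,\wo{aaaa}\rangle,\quad\langle\wo a\rangle,\quad
\langle\wo a,\wo{aaaa},\wo{abab}\rangle,\quad\langle\wo a,\wo{abab}\rangle.$$
\item The other non-colored categories are the $\langle T\rangle$ with $T$ in the second column of Table \ref{tab}. Those in the rows marked $(*)$ are of the form $\langle P_A\rangle$. If these rows are deleted, every category occurs exactly once.
\end{enumerate}
\end{thm}

This theorem enters only in the proof of Theorem \ref{T.class}.

\subsection{Global colorization}
Recall that a category is globally colorized if it contains $\gamma=\wo{aaBB}$.

\begin{lem}[\cite{TW18}]\label{L.perm}
Let $\CC$ be globally colorized and $p\in\CC$. If $\Psi(p')=\Psi(p)$ and $c(p')=c(p)$, then $p'\in\CC$.
\end{lem}
\begin{proof}
The colors of $p'$ are a permutation of those of $p$. So it suffices to exchange the colors of two adjacent points of opposite colors, and by rotating we may take these to be the last two. The rotations $\wo{aBBa}$ and $\wo{BaaB}$ of $\gamma$ lie in $\CC$. Tensor with the appropriate one and contract twice at the junction:
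\begin{align*}
\cdots\wo{xY}\otimes\wo{aBBa}\ &\longmapsto\ \cdots\wo{xBBy}\ \longmapsto\ \cdots\wo{Xy},\\
\cdots\wo{Xy}\otimes\wo{BaaB}\ &\longmapsto\ \cdots\wo{XaaY}\ \longmapsto\ \cdots\wo{xY}.
\end{align*}
Here $\wo x$ and $\wo y$ may denote the same block.
\end{proof}

\begin{defn}\label{D.Dk}
For a non-colored category $\DD$ and $k\in\N_0$, put
$$\DD[k]:=\{p\in\Pc\mid\Psi(p)\in\DD,\ c(p)\in k\Z\}.$$
For a category $\CC$, put $\DD(\CC):=\langle\Psi(\CC)\rangle\subseteq P$.
\end{defn}

Both conditions defining $\DD[k]$ are preserved by the operations and hold for $\wo{aA}$, $\wo{Aa}$ and $\gamma$. So $\DD[k]$ is a globally colorized category. The invariants $\DD(\CC)$ and $k(\CC)$ can be read off from generators.

\begin{lem}\label{L.gen}
Let $S\subseteq\Pc$ and $\CC=\langle S,\gamma\rangle$. Then $\DD(\CC)=\langle\Psi(S)\rangle$ and $k(\CC)=\gcd c(S)$.
\end{lem}
\begin{proof}
Put $\DD=\langle\Psi(S)\rangle$ and $k=\gcd c(S)$. Then $S\subseteq\CC\subseteq\DD[k]$. Apply $\Psi$ and $c$ to these inclusions.
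\end{proof}

\section{The classification}\label{sec.class}

\subsection{The elements of a globally colorized category}
For $p,q\in P$ we write $p\red q$ if a sequence of contractions, possibly empty, leads from $p$ to $q$. Such a sequence divides the points of $p$ into \emph{survivors}, which become the points of $q$, and \emph{couples} of points that are deleted together. No survivor lies between the two points of a couple, because they are adjacent when they are deleted.

\begin{lem}\label{L.red}
For every category $\CC$,
$$\DD(\CC)=\{q\in P\mid\Psi(p)\red q\text{ for some }p\in\CC\}.$$
\end{lem}
\begin{proof}
The right-hand side lies between $\Psi(\CC)$ and $\DD(\CC)$, so we only have to see that it is stable under the operations. For contractions this is clear. If $\Psi(p)\red q$ and $\Psi(p')\red q'$, then $\Psi(p\otimes p')\red q\otimes q'$ and $\Psi(\tilde p)\red\tilde q$. To rotate a non-empty $q$, cut $p$ just before its last survivor and exchange the two segments. This gives $R^mp\in\CC$ for some $m$. The cut separates no couple, so the same couples can be contracted in the same order, and $\Psi(R^mp)\red Rq$.
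\end{proof}

\begin{prop}\label{P.main}
Let $\CC$ be globally colorized, $\DD=\DD(\CC)$ and $k=k(\CC)$. Then $\CC=\DD[k]$. Moreover, $\wo a\in\DD$ if and only if $k$ is odd.
\end{prop}
\begin{proof}
By definition, $\CC\subseteq\DD[k]$. Let $q\in\DD[k]$. Lemma \ref{L.red} gives $p\in\CC$ with $\Psi(p)\red\Psi(q)$. Since $c(\CC)=k\Z$, there is $r\in\CC$ with $c(r)=c(q)-c(p)$. By \eqref{eq.parity}, $|r|\equiv|q|-|p|\equiv0\pmod 2$. So $\Psi(r)$ contracts to the empty partition, and
$$\Psi(p\otimes r)\red\Psi(q),\qquad c(p\otimes r)=c(q).$$
Now recolor $p\otimes r$. Give each survivor the color it has in $q$, and give each couple one white and one black point. The color sum is still $c(q)$, so the recolored partition lies in $\CC$ by Lemma \ref{L.perm}. All the contractions are now legal in $\Pc$, and they produce $q$. Hence $q\in\CC$.

Finally, by \eqref{eq.parity}, $k$ is odd if and only if $\CC$ has an element of odd length. By Lemma \ref{L.red}, this is equivalent to $\wo a\in\DD$.
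\end{proof}

\subsection{The list of globally colorized categories}
Table \ref{tab} is the table of \cite{Gro18} in word notation. It involves the white partitions
$$u_k:=(\wo{aa})^{\otimes k/2}\quad(k\text{ even}),\qquad s_k:=\wo a^{\otimes k},$$
both of color sum $k$. The set $T^0$ consists of a balanced coloring of each element of $T$. By Lemma \ref{L.perm}, the choice of these colorings is immaterial.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{lllll}
\langle T^0,t_k,\gamma\rangle & T & t_k & \text{range of }k & \\ \hline
\OOO_{\rm glob}(k) & \emptyset & u_k & 2\N_0 & \\
\HHH_{\rm glob}(k) & \wo{aaaa} & u_k & 2\N_0 & \\
\SSS_{\rm glob}(k) & \wo{aaaa},\ \wo{ab} & s_k & \N_0 & \\
\BBB_{\rm glob}(k) & \wo{ab} & s_k & 2\N_0 & \\
\BBB'_{\rm glob}(k) & \wo{abcb} & s_k & \N_0 & \\ \hline
\OOO_{\rm grp,glob}(k) & \wo{abab} & u_k & 2\N_0 & \\
\HHH_{\rm grp,glob}(k) & \wo{aaaa},\ \wo{abab} & u_k & 2\N_0 & (*)\\
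\SSS_{\rm grp,glob}(k) & \wo{aaaa},\ \wo{ab},\ \wo{abab} & s_k & \N_0 & \\
\BBB_{\rm grp,glob}(k) & \wo{ab},\ \wo{abab} & s_k & \N_0 & \\ \hline
\OOO_{\rm hl,glob}(k) & \wo{abcabc} & u_k & 2\N_0 & \\
\HHH_{\rm hl,glob}(k,0) & \wo{aaaa},\ \wo{abcabc} & u_k & 2\N_0 & (*)\\
\HHH_{\rm hl,glob}(k,s),\ s\ge3 & \wo{aaaa},\ \wo{abcabc},\ h_s & u_k & 2\N_0 & (*)\\
\BBB_{\rm hl,glob}(k) & \wo{ab},\ \wo{abcabc} & s_k & 2\N_0 & \\ \hline
\HHH_\pi(k,s),\ s\ge2 & \pi_s & u_k & 2\N_0 & \\
\HHH_\pi(k,\infty) & \pi_l,\ l\in\N & u_k & 2\N_0 & \\
\HHH_A(k) & P_A & u_k & 2\N_0 &
\end{array}$
\medskip
\caption{The globally colorized categories}\label{tab}
\end{table}

\begin{thm}[Theorem \ref{ThA}]\label{T.class}
For a globally colorized category $\CC$, the set $\Psi(\CC_0)$ is a non-colored category without the singleton. Together with $k(\CC)$ it determines $\CC$. Table \ref{tab} without the rows marked $(*)$ lists every globally colorized category exactly once, and the marked rows are special cases of the last row.
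\end{thm}
\begin{proof}
Call a pair $(\DD,k)$ \emph{admissible} if either $k$ is even and $\wo a\notin\DD$, or $k$ is odd and $\wo a\in\DD$. By Proposition \ref{P.main}, the pair $(\DD,k)=(\DD(\CC),k(\CC))$ is admissible and $\CC=\DD[k]$. In particular, $\Psi(\CC_0)=\DD_\ev$. By \eqref{eq.even}, this category and $k$ determine $\DD$, and hence $\CC$.

Since a category is determined by its pair, it remains to compute the pairs of the table entries. By Lemma \ref{L.gen}, the pair of $\langle T^0,t_k,\gamma\rangle$ is $(\langle T,\Psi(t_k)\rangle,k)$.

For even $k$ this is $(\langle T\rangle,k)$. Indeed, $\Psi(u_k)$ lies in every non-colored category, and in each row with $t_k=s_k$ we have $\wo{ab}\in\langle T\rangle$ (note that $\wo{abcb}\red\wo{ab}$). By Theorem \ref{T.RW}(2), the unmarked rows give each admissible pair with even $k$ exactly once, and the marked rows repeat pairs of the last row.

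For odd $k$ the pair is $(\langle T,\wo a\rangle,k)$. The partitions $\wo{ab}$ and $\wo{abcb}=\wo a\otimes R(\wo c\otimes\wo{bb})$ lie in $\langle\wo a\rangle$. So the four rows that allow odd $k$ give the four categories of Theorem \ref{T.RW}(1), in that order. Thus each admissible pair with odd $k$ also occurs exactly once.
\end{proof}

\begin{rem}
The set $\Psi(\CC)$ need not be a category, which is the reason for Lemma \ref{L.red}. For $\CC=\langle s_3,\gamma\rangle$ it contains $\wo{abc}$, but not the contraction $\wo a$.
\end{rem}

\section{Easy quantum groups}\label{sec.easy}

A compact matrix quantum group is a pair $G=(C(G),u)$ consisting of a unital C*-algebra and an $n\times n$ matrix of generators, such that $u$ and $u^t$ are invertible and $u_{ij}\mapsto\sum_lu_{il}\otimes u_{lj}$ defines a $*$-homomorphism into $C(G)\otimes_{\min}C(G)$. As in \cite{Gro18}, two such pairs are \emph{identical} if an isomorphism of the C*-algebras matches the matrices entry by entry. We fix $n\in\N$.

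\subsection{The relation of a partition}
Let $p\in\Pc$ have length $l$ and colors $\varepsilon_1,\dots,\varepsilon_l\in\{\circ,\bullet\}$. For $\bi\in\{1,\dots,n\}^l$, let $\delta_p(\bi)$ be $1$ if $\bi$ is constant on every block of $p$, and $0$ otherwise. For an $n\times n$ matrix $x$ over a unital C*-algebra, write $x_{ij}^\circ=x_{ij}$ and $x_{ij}^\bullet=x_{ij}^*$, and put
$$F_p(x;\bi):=\sum_{\bj}\delta_p(\bj)\,x_{i_1j_1}^{\varepsilon_1}\cdots x_{i_lj_l}^{\varepsilon_l}.$$
The \emph{relation of $p$} states that $F_p(x;\bi)=\delta_p(\bi)$ for all $\bi$. Directly from the definition,
\begin{align}
F_{p\otimes q}(x;\bi\bi')&=F_p(x;\bi)\,F_q(x;\bi'),\label{eq.tensor}\\
F_p(\zeta x;\bi)&=\zeta^{c(p)}F_p(x;\bi),\label{eq.scale}
\end{align}
where $\zeta$ is any unitary element commuting with the entries of $x$.

\subsection{The quantum group of a category}
The \emph{unitary easy quantum group} of a category $\CC$ is given by the universal unital C*-algebra generated by the entries of a matrix $u$ such that $u$ and $u^t$ are unitary and the relations of all $p\in\CC$ hold \cite{TW17}.

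The \emph{orthogonal easy quantum group} $H=(C(H),v)$ of a non-colored category $\DD$ is the quantum group of $\DD[1]=\Psi^{-1}(\DD)$. The relation of the white pair reads $vv^t=1$. So the entries of $v$ are self-adjoint, that is, $H\subseteq O_n^+$.

\section{Quantum groups of globally colorized categories}\label{sec.qg}

\subsection{Tensor complexification}
For $k\in\N_0$, the algebra $C^*(\Z_k)$ is the universal C*-algebra generated by a unitary $z$ with $z^k=1$. For $H=(C(H),v)$, the quantum group $H\glued\hat\Z_k$ consists of the matrix $zv$ and the C*-subalgebra of $C(H)\otimes_{\max}C^*(\Z_k)$ generated by its entries \cite{TW17}. Here we view both factors as commuting subalgebras of the tensor product.

\subsection{The quantum group of $\DD[k]$}
We use two standard facts on C*-algebras \cite[Section 5.1]{Mur90}. Central elements act as scalars in every irreducible representation (Schur's lemma), and an element that vanishes in all irreducible representations is zero. In the next theorem, the pair $(\DD,k)$ need not be admissible.

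\begin{thm}\label{T.qg}
Let $\DD$ be a non-colored category with orthogonal easy quantum group $H$, and let $k\in\N_0$. Then the quantum group $G=(C(G),u)$ of $\DD[k]$ is identical to $H\glued\hat\Z_k$.
\end{thm}
\begin{proof}
The matrix $zv$ and its transpose are unitary. By \eqref{eq.scale}, $zv$ satisfies the relations of $\DD[k]$. So there is a surjective $*$-homomorphism
$$\alpha\colon C(G)\to C(H\glued\hat\Z_k),\qquad u_{ij}\mapsto zv_{ij}.$$
We have to show that it is injective.

Put $d=1$ if $\wo a\in\DD$, and $d=2$ otherwise. By \eqref{eq.parity} and \eqref{eq.even}, $d$ divides $c(p)$ for all $p\in\DD[1]$. Let $e\in\DD[1]$ be the block of $d$ white points. For $m<0$, let $e^{\otimes m}$ mean $\tilde e^{\otimes|m|}$. Define
$$w:=F_e(u;1,\dots,1)=\sum_j u_{1j}^d,\qquad\text{so that}\quad w^*=F_{\tilde e}(u;1,\dots,1).$$
Whenever we evaluate a relation below, the points of all copies of $e$ and $\tilde e$ get the index $1$.

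\smallskip\noindent\textbf{Step 1.}
\emph{The element $w$ is a central unitary, $w^m=1$ whenever $dm\in k\Z$, and}
\begin{equation}\label{eq.w}
F_p(u;\bi)=w^{c(p)/d}\,\delta_p(\bi)\qquad\text{for all }p\in\DD[1].
\end{equation}

The partitions $e\otimes\tilde e$, $\tilde e\otimes e$ and $e\,\wo x\,\tilde e\,\wo X=e\otimes R(\tilde e\otimes\wo{Xx})$ are balanced elements of $\DD[1]$, so they lie in $\DD[k]$. Their relations give
$$ww^*=1,\qquad w^*w=1,\qquad\sum_j w\,u_{ij}\,w^*\,u_{lj}^*=\delta_{il}.$$
The last one says $(wuw^*)u^*=1$, so $wuw^*=u$. Thus the unitary $w$ commutes with the generators and their adjoints. If $dm\in k\Z$, then $e^{\otimes m}\in\DD[k]$, and its relation gives $w^m=1$. Finally, let $p\in\DD[1]$ and $m=c(p)/d$. Then $p\otimes e^{\otimes(-m)}$ is balanced and hence lies in $\DD[k]$. By \eqref{eq.tensor}, its relation gives $F_p(u;\bi)\,w^{-m}=\delta_p(\bi)$.

\smallskip\noindent\textbf{Step 2.}
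\emph{Every irreducible representation $\sigma$ of $C(G)$ factors through $\alpha$.}
\smallskip

By Schur's lemma, $\sigma(w)$ is a scalar $\omega$ of modulus one. We choose a number $\lambda$ with
$$\lambda^d=\omega,\qquad\lambda^k=1.$$
If $d$ divides $k$, then $\omega^{k/d}=1$ by Step 1, and any $d$-th root of $\omega$ will do. Otherwise $d=2$ and $k$ is odd. Then $\omega^k=1$, and we take $\lambda=\omega^{(k+1)/2}$.

The matrix $V:=\lambda^{-1}\sigma(u)$ and its transpose are unitary. By \eqref{eq.scale} and \eqref{eq.w},
$$F_p(V;\bi)=\lambda^{-c(p)}\omega^{c(p)/d}\,\delta_p(\bi)=\delta_p(\bi)\qquad\text{for all }p\in\DD[1].$$
So $V$ satisfies all defining relations of $C(H)$. Therefore $v_{ij}\mapsto V_{ij}$, $z\mapsto\lambda1$ defines a representation $\rho$ of $C(H)\otimes_{\max}C^*(\Z_k)$. We have $\rho(\alpha(u_{ij}))=\lambda V_{ij}=\sigma(u_{ij})$, that is, $\sigma=\rho\circ\alpha$.

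\smallskip
By Step 2, every irreducible representation of $C(G)$ vanishes on $\ker\alpha$. Hence $\ker\alpha=0$.
\end{proof}

\begin{cor}[Theorem \ref{ThB}]\label{C.qg}
Let $\CC$ be globally colorized, $k=k(\CC)$, and let $H$ be the quantum group of $\langle\CC,\wo{aa}\rangle$. Then $H$ is orthogonal easy, and the quantum group of $\CC$ is $H\glued\hat\Z_k$. Conversely, every $H\glued\hat\Z_k$ with $H$ orthogonal easy and $k\in\N_0$ is the quantum group of a globally colorized category.
\end{cor}
\begin{proof}
Put $\DD=\DD(\CC)$. Lemma \ref{L.gen} and Proposition \ref{P.main} give $\CC=\DD[k]$ and $\langle\CC,\wo{aa}\rangle=\DD[\gcd(k,2)]$. The latter equals $\DD[1]$, because for even $k$ all elements of $\DD$ have even length. So $H$ is the orthogonal easy quantum group of $\DD$, and Theorem \ref{T.qg} applies. The converse is Theorem \ref{T.qg} itself, since every $\DD[k]$ is globally colorized.
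\end{proof}

\begin{thebibliography}{BCS10}

\bibitem[BCS10]{BCS10}
T.~Banica, S.~Curran and R.~Speicher, \emph{Classification results for easy quantum groups}, Pacific J. Math. \textbf{247} (2010), 1--26.

\bibitem[BS09]{BS09}
T.~Banica and R.~Speicher, \emph{Liberation of orthogonal Lie groups}, Adv. Math. \textbf{222} (2009), 1461--1501.

\bibitem[Gro18]{Gro18}
D.~Gromada, \emph{Classification of globally colorized categories of partitions}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{21} (2018); arXiv:1805.10800.

\bibitem[Gro20]{Gro20}
D.~Gromada, \emph{Gluing compact matrix quantum groups}, arXiv:2006.13656.

\bibitem[Mur90]{Mur90}
G.~J.~Murphy, \emph{C*-Algebras and Operator Theory}, Academic Press, 1990.

\bibitem[MW19]{MW19}
A.~Mang and M.~Weber, \emph{Non-hyperoctahedral categories of two-colored partitions, Part I: New categories}, arXiv:1907.11417.

\bibitem[RW15]{RW15}
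S.~Raum and M.~Weber, \emph{Easy quantum groups and quantum subgroups of a semi-direct product quantum group}, J. Noncommut. Geom. \textbf{9} (2015); arXiv:1311.7630.

\bibitem[RW16]{RW16}
S.~Raum and M.~Weber, \emph{The full classification of orthogonal easy quantum groups}, Comm. Math. Phys. \textbf{341} (2016); arXiv:1312.3857.

\bibitem[TW17]{TW17}
P.~Tarrago and M.~Weber, \emph{Unitary easy quantum groups: the free case and the group case}, Int. Math. Res. Not. (2017); arXiv:1512.00195.

\bibitem[TW18]{TW18}
P.~Tarrago and M.~Weber, \emph{The classification of tensor categories of two-colored noncrossing partitions}, J. Combin. Theory Ser. A \textbf{154} (2018); arXiv:1509.00988.

\bibitem[Web13]{Web13}
M.~Weber, \emph{On the classification of easy quantum groups}, Adv. Math. \textbf{245} (2013); arXiv:1201.4723.

\bibitem[Wor87]{Wor87}
S.~L.~Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. \textbf{111} (1987), 613--665.

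\end{thebibliography}

\end{document}
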